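\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Cnu}{(\mathrm{C}_\nu)}
\newcommand{\Lev}{(\mathrm{L})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Constrained migrations without moment assumptions}
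\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Normand's two models with constrained migrations, a Galton-Watson population spreads over islands which carry $r$ resources each, either fossil or regrowing. The scaling limit of the populations of the islands was known for a fixed critical reproduction law with finite variance. We find all the possible limits of the ranked populations, for arbitrary critical or subcritical laws which may depend on the number of ancestors, and we show that convergence of these populations to a non-null limit forces convergence of the whole genealogy of the islands. For a fixed critical law, a non-null limit exists if and only if the law is attracted to a stable law of index $\alpha\in[1,2]$. The limits are explicit in both models.
\end{abstract}

\section{Introduction}

This work is motivated by a paper of Normand \cite{Normand} on branching populations in which individuals move when they run short of resources. That paper is itself a counterpart to the work of Bertoin \cite{BertoinToA,BertoinAR}, where mutations or migrations occur at random, and to the virgin island model of Hutzenthaler \cite{Hutzenthaler}.

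There are two models. In both, each island carries $r$ resources, and each migrant settles alone on a new island. In the first model the resources are fossil: the first $r$ individuals of an island stay, and the children born there afterwards leave. In the second they regrow: a newborn leaves only if more than $r$ individuals would otherwise be alive on the island. We start from $N$ ancestors on $N$ islands and wait for extinction. The population of an island is the number of individuals who have lived on it, and its colonies are the islands founded by its migrants.

For a fixed critical reproduction law with finite variance, Normand obtains the vague convergence of the empirical measure of the populations divided by $N^2$, when $r\sim cN^2$ in the first model and $r\sim cN$ in the second \cite[Theorems 4.5 and 5.3]{Normand}. For the first model he also obtains the finite-dimensional convergence of the genealogy, and notes that a stronger topology would be needed to unite the two results. The second moment is used through the Brownian meander and Brownian local times. We know of no later result on these models. For random migrations, limit theorems with infinite variance are due to Bertoin \cite{BertoinAR} and to Blancas and Rivero \cite{BR}. They require the numbers of resident and migrant children to be i.i.d.\ over the individuals, which is not the case here.

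Our aim is to decide exactly when there is a limit, and what it can be. We let the reproduction law $\rho_N$, the number of resources $r_N$ and the normalization $b_N$ be arbitrary. We prove four results, each for both models.

First, suppose that the total population has a scaling limit, so that the exploration walk converges to a L\'evy process. We give a necessary and sufficient condition on $r_N$ for the populations to have a non-null limit, and we compute this limit from the branching mechanism (Theorem \ref{th:levy}). The convergence holds in a topology which controls both the empirical measure and the genealogy. In the finite variance case we recover Normand's theorems on the empirical measure, with some corrections to the formulas (Remark \ref{rk:corr}).

Second, we drop every assumption. If the ranked populations converge to a non-null limit, then so does the genealogy, and the possible limits are those just mentioned together with one elementary family (Theorem \ref{th:all}).

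Third, we return to a fixed critical law. A non-null limit exists for some $r_N$ and $b_N$ if and only if the law is attracted to a stable law of index $\alpha\in[1,2]$, and we find all admissible $r_N$ and $b_N$ (Theorem \ref{th:fixed}). For $\alpha=1$ the two models have the same Poissonian limit. An example shows that this converse fails for the vague topology alone, which does not see the largest islands.

Last, when the resources are too scarce for any island to be macroscopic, we prove a law of large numbers (Theorem \ref{th:scarce}).

The paper is organized as follows. Section \ref{sec:def} defines the objects and their limits, which are built by the Poisson construction of \cite{BertoinAR}. Section \ref{sec:expl} represents an island, in either model, as a random walk stopped at a suitable time. Sections \ref{sec:first} and \ref{sec:second} contain the computations specific to each model. The last four sections are devoted to the four theorems.

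\section{Definitions and techniques}\label{sec:def}

\subsection{The forest of isles}

Let $\rho$ be a law on $\Z_+$ with mean at most $1$ and $\rho(1)<1$, and let $r\in\N$. Individuals have independent numbers of children with law $\rho$. In the first model, the descendants of the founder of an island, founder included, are listed in breadth-first order. The first $r$ stay, and their remaining children migrate. In the second model, individuals have i.i.d.\ lifetimes with a continuous law, independent of the numbers of children, and reproduce when they die. If a birth brings the number of individuals alive on an island above $r$, the newborns in excess migrate.

Write $P$ for the population of an island and $C$ for its number of colonies. By the branching property, the islands form a Galton-Watson forest whose vertices carry i.i.d.\ copies of $(P,C)$; see \cite[Lemmas 4.2 and 5.2]{Normand}. We number the islands in breadth-first order, and so realize the forest from an i.i.d.\ sequence $(P_i,C_i)_{i\ge1}$. The initial islands are $1,\dots,N$, and the colonies of $i$ are the $j$ such that
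\[
N+C_1+\dots+C_{i-1}<j\le N+C_1+\dots+C_i .
\]
The number of islands and the total population are
\[
M_N=\min\{k:\ k-C_1-\dots-C_k=N\},\qquad \Sigma_N=P_1+\dots+P_{M_N}.
\]

\subsection{Notation and topologies}

From now on $\rho=\rho_N$, $r=r_N$ and $b=b_N>0$ depend on $N$, and we often omit the index. Except in Section \ref{sec:fixed}, $N$ may be restricted to a subsequence. A random object is \emph{non-null} if it is not almost surely zero.

Let $\x_N$ be the decreasing rearrangement of $(P_i/b)_{i\le M_N}$, completed by zeros. We view it in the space $c_0$ of sequences tending to $0$, with the supremum norm. Convergence in law of $\x_N$ amounts to vague convergence in law on $(0,\infty)$ of the empirical measure $\sum_{i\le M_N}\delta_{P_i/b}$, together with tightness of its largest atom.

To keep the genealogy, link the initial islands to a root and embed the resulting tree in $\cU=\bigcup_{n\ge0}\N^n$. Give weight $P_i/b$ to island $i$, and weight $0$ to all other vertices. This defines $\F_N\in c_0(\cU)$. For $p\in\{1,\infty\}$ we use the pseudo-distance
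\[
\dist_p(F,F')=\inf_\sigma\|F-F'\circ\sigma\|_{\ell^p(\cU)},
\]
where $\sigma$ runs over the automorphisms of the rooted tree $\cU$. Ranking the weights is a contraction, so convergence of $\F_N$ implies that of $\x_N$. Finally, we set
\[
\nu_N=N\,\P\big((P/b,C/N)\in\cdot\big),\qquad \Psi_N(q,\la)=-N\ln\E\,e^{-qP/b-\la C/N},\quad q,\la\ge0 .
\]

\subsection{General technique of proof}

We reduce everything to the law of a single island.

\begin{defn}
An \emph{island measure} is a measure $\nu(\dd x,\dd y)$ on $(0,\infty)\times[0,\infty)$ such that $\nu(x>\eps)<\infty$ for all $\eps>0$, $\nu(y>0)<\infty$ and $\int y\,\dd\nu\le1$. We say that $\Cnu$ holds if $N\P(C>0)$ is bounded and $\int f\,\dd\nu_N\to\int f\,\dd\nu$ for every bounded continuous $f$ on $\R_+^2$ which vanishes near the origin.
\end{defn}

Given an island measure, let $(t_i,x_i,y_i)$ be the atoms of a Poisson measure with intensity $\dd t\otimes\nu$, $t\ge0$. As in \cite[Section 4]{BertoinAR}, set
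\[
V_t=\sum_{t_i\le t}y_i,\qquad M=\inf\{t:\ t-V_t=1\}.
\]
Then $M<\infty$ a.s., since $V$ is compound Poisson with $\E V_1\le1$. The forest $\F(\nu)$ has a vertex of weight $x_i$ for each $t_i\le M$. Its initial vertices are those with $t_i\le1$, and the children of $i$ are the $j$ with $1+V_{t_i-}<t_j\le1+V_{t_i}$. In other words, the colonies of an island of fertility $y$ form a Poisson measure with intensity $y\nu$, and the root has fertility $1$. This is a tree-indexed branching process of the kind considered in \cite{BertoinToA,Normand}. We write $\x(\nu)$ for its ranked weights.

\begin{lemma}\label{lem:transfer}
Under $\Cnu$, $\F_N$ converges in law to $\F(\nu)$ for $\dist_\infty$. Suppose in addition that
\begin{equation}\label{eq:LK}
\Psi_N(q,\la)\to dq+\int(1-e^{-qx-\la y})\,\dd\nu,\qquad q,\la\ge0,
\end{equation}
for some $d\ge0$. Then, jointly, $\Sigma_N/b\to dM+\sum_{t_i\le M}x_i$, and if $d=0$ the forests converge for $\dist_1$.
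\end{lemma}

\begin{proof}
The points $(i/N,P_i/b,C_i/N)$ converge in law to the Poisson measure on $[0,t]\times\{x+y>\eps\}$, for all $t$ and almost all $\eps$. Let $V^N_t=N^{-1}\sum_{i\le Nt}C_i$. The terms with $C_i\le\eps N$ contribute at most $\eps tN\P(C>0)$ to $\E V^N_t$. Hence $V^N\to V$ jointly, in the Skorokhod space. We may assume that these convergences are almost sure.

If $s\le M$ is a jump time of $V$, then $1+V_s>s$. By the strong Markov property at $s$, there is a.s.\ no atom at time $1+V_s$. There is none at time $1$ either, and $M$ is one of these finitely many times. Thus $t-V_t$ stays away from $1$ on compact subsets of $[0,M)$ and exceeds $1$ just after $M$. It follows that $M_N/N\to M$.

Take $\eps>0$ different from all the $x_i$, and smaller than the weights of the finitely many vertices with $y_i>0$. For large $N$, the vertices of weight above $\eps$ in $\F_N$ and in $\F(\nu)$ are in bijection, and their weights converge. The bijection preserves parents, because no $t_j$ is an endpoint of the intervals which define $\F(\nu)$. It is therefore an isomorphism of finite rooted subtrees of $\cU$, and it extends to an automorphism. So $\limsup\dist_\infty(\F_N,\F(\nu))\le\eps$.

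Under \eqref{eq:LK}, the walk $(b^{-1}\sum_{i\le Nt}P_i,V^N_t)$ converges in the Skorokhod space to the subordinator with drift $(d,0)$ and L\'evy measure $\nu$ \cite[Chapters 15 and 16]{Kallenberg}, which is continuous at $M$. This gives the limit of $\Sigma_N/b$. If $d=0$, the total weight of the unmatched vertices of either forest tends to $\sum_{t_i\le M}x_i\mathbf 1_{\{x_i\le\eps\}}$, which vanishes with $\eps$.
\end{proof}

The next formula is \cite[Theorem 1]{BertoinAR}, with an extra parameter $u$.

\begin{lemma}\label{lem:cumu}
Let $u\ge0$, and let $f\ge0$ satisfy $\int(1\wedge f(x))\,\dd\nu<\infty$. The cumulant $\kappa(f,u)=-\ln\E\exp(-\sum_{t_i\le M}f(x_i)-uM)$ is the unique solution $\kappa\ge0$ of
\begin{equation}\label{eq:cumu}
\kappa=u+\int(1-e^{-f(x)-\kappa y})\,\dd\nu .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is nonnegative, continuous and bounded in $\kappa$, so a solution exists. For any solution, $\exp(-\sum_{t_i\le t}f(x_i)-ut+\kappa(t-V_t))$ is a martingale, bounded by $e^\kappa$ up to time $M$. Stopping it at $M$ gives $\kappa=\kappa(f,u)$.
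\end{proof}

For the converse statements, we need to know that the populations alone determine the law of the genealogy.

\begin{lemma}\label{lem:ident}
The law of $\x(\nu)$ determines $\nu$.
\end{lemma}

\begin{proof}
It determines the total mass $|\nu|$, since $\P(\x(\nu)=0)=e^{-|\nu|}$.

Suppose that $0<|\nu|<\infty$. For bounded $f\ge0$ and a constant $v>0$, the number $\kappa=\kappa(f+v,0)$ is known, and \eqref{eq:cumu} reads $\int e^{-f(x)-\kappa y}\dd\nu=e^v(|\nu|-\kappa)$. As $v$ varies, $\kappa$ covers a nontrivial interval. So this Laplace transform in $\kappa$ is known for every $f$, and so is $\nu$.

Suppose that $|\nu|=\infty$, and let $L(\eps)$ be the number of weights above $\eps$. By the law of large numbers for Poisson processes, $L(\eps)/\nu(x>\eps)\to M$ a.s.\ as $\eps\to0$. Moreover $M\ge1$ and $\P(M=1)=e^{-\nu(y>0)}>0$. If $\nu'$ gives the same law, then $\nu(x>\eps)/\nu'(x>\eps)$ must therefore converge, and comparing essential infima shows that the limit is $1$. Hence the joint law of $(\x(\nu),M)$ is determined. Take $f\ge0$ bounded and vanishing near $0$. As $u$ varies, $\kappa(f,u)$ covers a half-line, so \eqref{eq:cumu} determines $\int(1-e^{-f(x)-\kappa y})\dd\nu$ for all large $\kappa$. Subtracting the case $f=0$, we know $\int(1-e^{-f(x)})e^{-\kappa y}\dd\nu$ for all large $\kappa$, and hence $\nu$.
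\end{proof}

\section{Exploration processes}\label{sec:expl}

\subsection{An island as a stopped walk}

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\rho$, and $S_n=\sum_{i\le n}(\xi_i-1)$. Let $T_k$ be the hitting time of $-k$, and $\vs=T_1$. Recall that $T_k$ is distributed as the total progeny of $k$ individuals. Define
\[
D_r=\min\Big\{n:\ \max_{0\le j\le n}S_j-S_n=r\Big\},
\]
and note that $D_r\le T_r$. We set $R=r$ in the first model and $R=D_r$ in the second.

\begin{lemma}\label{lem:walk}
We may take $P=\vs\wedge R$ and $C=1+S_P$. Then $\E C\le1$, $\{C=0\}=\{P=\vs\}$, and given $(P,C)$, the variable $\vs-P$ is distributed as the total progeny of $C$ individuals. For $n\in\Z_+$ and $t\ge0$,
\begin{gather}
\P(P>n+t)\le\P(P>n)\,\P(R>t),\qquad \P(R>n+t)\le\P(R>n)\,\P(R>t),\label{eq:sub}\\
\P(C>0,\ P>t)\ge\P(C>0)\,\P(R>t).\label{eq:fert}
\end{gather}
\end{lemma}

\begin{proof}
In the first model, the representation is \cite[Lemma 4.1]{Normand}, and the inequalities are immediate.

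In the second model, let $\xi_n$ be the number of children of the $n$-th resident to die. The number of residents alive after $n$ deaths satisfies $Y_{n+1}=(Y_n-1+\xi_{n+1})\wedge r$. If $Y_0=y\le r$, induction gives
\[
Y_n=\min\Big(y+S_n,\ r+S_n-\max_{0\le j\le n}S_j\Big).
\]
So $Y$ reaches $0$ at time $T_y\wedge D_r$. For $y=1$ this time is $P$, and the number of migrants after $n$ deaths is $1+S_n-Y_n$. This proves the representation. The extinction time is at most $D_r$ from any state, and equals $D_r$ from the state $r$. The Markov property at time $n$ gives \eqref{eq:sub}. Since $Y=r$ just after the first migration, the strong Markov property gives \eqref{eq:fert}.

The other claims hold because $P\le\vs$ is a stopping time and $1+S_{n\wedge\vs}$ is a nonnegative supermartingale.
\end{proof}

\subsection{The total population}

The function $\varphi(\la)=\ln\E e^{-\la(\xi-1)}$ is a convex increasing bijection of $\R_+$. Let $\theta$ be its inverse. Optional stopping gives $\E e^{-qT_k}=e^{-k\theta(q)}$. The functions
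\[
\psi_N(\la)=b\,\varphi(\la/N),\qquad\Phi_N(q)=N\theta(q/b)=-\ln\E e^{-q\Sigma_N/b}
\]
are inverse to each other. We also set $a=a_N=1/\theta(1/b)$, the number of individuals needed to produce a progeny of order $b$. The natural unit for the resources is
\[
s_N=b_N\ \text{ in the first model},\qquad s_N=a_N\ \text{ in the second}.
\]
Since $D_r\le T_r$ and $\E e^{-T_r/b}=e^{-r/a}$, we have in both models
\begin{equation}\label{eq:Rsmall}
r_N/s_N\to0\quad\Longrightarrow\quad R/b\to0\ \text{ in probability}.
\end{equation}

Let $\chi(u)=e^{-u}-1+u$. A \emph{branching mechanism} is a nonzero function of the form $\psi(\la)=\beta_1\la+\beta_2\la^2+\int_{(0,\infty)}\chi(\la u)\Lambda(\dd u)$, with $\beta_1,\beta_2\ge0$ and $\int\chi\,\dd\Lambda<\infty$. We say that $\Lev$ holds if $\psi_N$ converges pointwise to a branching mechanism $\psi$. The next lemma is essentially classical.

\begin{lemma}\label{lem:L}
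If $N/a_N$ is bounded away from $0$ and $\infty$, then $\Lev$ holds along a subsequence. Moreover, $\Lev$ holds if and only if $\Sigma_N/b$ converges in law to a finite non-null variable.
\end{lemma}

\begin{proof}
We have $e^{\varphi(\la)}-1=(1-\E\xi)\la+\E\chi(\la(\xi-1))$. From $\chi(u)=u^2\int_0^1(1-t)e^{-tu}\dd t$ we get $\chi(2u)\le11\chi(u)$ for $u\ge-1$. With Bernoulli's inequality, this gives $\varphi(2\la)\le11\varphi(\la)$ for $\la\le1$.

The $\Phi_N$ are concave and increasing, and $\Phi_N(1)=N/a$. So a subsequence converges to a nonzero concave function $\Phi$, which satisfies $\Phi(11q)\ge2\Phi(q)$. Thus $\Phi(0+)=0$, $\Phi(\infty)=\infty$, and $\psi_N\to\psi:=\Phi^{-1}$. Since $\Phi_N(1)\ge N/b$, we have $b\to\infty$, and so
\[
\psi(\la)=\lim\big[(1-\E\xi)\,b\la/N+b\,\E\chi(\la(\xi-1)/N)\big].
\]
The measures $b\chi(u)\P((\xi-1)/N\in\dd u)$ are bounded, and $\chi(\la u)/\chi(u)$ is continuous on $[-1,\infty]$, with values $\la^2$ at $0$ and $\la$ at $\infty$. A weak limit of these measures is carried by $[0,\infty]$, so $\psi$ is a branching mechanism. The second claim follows, because $\Phi_N$ is the cumulant of $\Sigma_N/b$.
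\end{proof}

Under $\Lev$ we write
\[
\Phi(q)=\psi^{-1}(q)=dq+\int_{(0,\infty)}(1-e^{-qx})\,\Pi(\dd x).
\]
Thus $\Pi=0$ if and only if $\psi$ is linear. By the standard theory of triangular arrays \cite[Chapters 15 and 16]{Kallenberg}, $(S_{\lfloor bt\rfloor}/N)$ converges in the Skorokhod space to the L\'evy process $X$ with $\E e^{-\la X_t}=e^{t\psi(\la)}$, and
\begin{equation}\label{eq:Pi}
(1\wedge x)\,N\P(\vs/b\in\dd x)\to d\,\delta_0+(1\wedge x)\,\Pi(\dd x)\quad\text{weakly on }\R_+ .
\end{equation}

\subsection{Consequences of convergence}

The next lemma shows that a non-null limit can only exist when migrations are rare.

\begin{lemma}\label{lem:apriori}
Suppose that $\x_N$ converges in law to a non-null limit. Then $b\to\infty$, and
\begin{enumerate}
\item[(a)] $N\P(C>0)$ is bounded, and so is $N\P(\vs>xb)$ for each $x>0$;
\item[(b)] $\limsup_N N\P(P>xb)\to0$ as $x\to\infty$;
\item[(c)] $\liminf N\P(\vs>x_0b)>0$ for some $x_0>0$;
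\item[(d)] $\liminf r_N/s_N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_N(x)$ be the number of coordinates of $\x_N$ above $x$. It is tight, and it dominates the corresponding number of initial islands, which is binomial with mean $N\P(P>xb)$. This mean is therefore bounded for each $x>0$, which forces $b\to\infty$ since $P\ge1$. In the same way, tightness of the first coordinate gives (b).

Choose $x_0$ with $\liminf\P(L_N(x_0)\ge1)>0$. Each island lies within one of the $N$ family trees, so (c) follows.

Let $h_N=\P(R>x_0b/2)$. The successive terms of $(P_i)$ which exceed $\lfloor x_0b/2\rfloor$ are i.i.d., and by \eqref{eq:sub} each of them exceeds $x_0b$ with probability at most $h_N$. Hence, for every $k$ and large $N$,
\[
\P(L_N(x_0)\ge1)\le\P(L_N(x_0/3)>k)+kh_N .
\]
Taking $k$ large shows that $\liminf h_N>0$. Then (d) follows from \eqref{eq:Rsmall}. By \eqref{eq:fert}, $N\P(C>0)\le N\P(P>x_0b/2)/h_N$ is bounded. Since $\vs=P$ on $\{C=0\}$, we get (a).
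\end{proof}

\section{First model: fossil resources}\label{sec:first}

Here the law of an island can be read on the law of $\vs$ alone, so that no conditioned walk is needed.

\begin{prop}\label{prop:first}
Assume $\Lev$ and $r_N/b_N\to c\in(0,\infty]$. Then $N\P(C>0)$ is bounded, and $\Psi_N$ converges pointwise to
\begin{equation}\label{eq:Psi1}
\Psi(q,\la)=dq+\int\Big(1-e^{-q(x\wedge c)-\psi(\la)(x-c)^+}\Big)\Pi(\dd x).
\end{equation}
\end{prop}

\begin{proof}
The quantity $N\P(C>0)=N\P(\vs>r)$ is bounded by \eqref{eq:Pi}. By Lemma \ref{lem:walk}, $e^{-\la C/N}$ is the conditional expectation of $e^{-\psi_N(\la)(\vs-P)/b}$ given $(P,C)$. Therefore, with $c_N=r/b$,
\[
N\E\big(1-e^{-qP/b-\la C/N}\big)=\int\Big(1-e^{-q(x\wedge c_N)-\psi_N(\la)(x-c_N)^+}\Big)N\P(\vs/b\in\dd x).
\]
Divided by $1\wedge x$, the integrands are uniformly bounded and continuous on $\R_+$, take the value $q$ at $0$, and converge locally uniformly. We conclude with \eqref{eq:Pi}.
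\end{proof}

\section{Second model: regrowing resources}\label{sec:second}

\subsection{Population and number of colonies of an island}

Let $g$ be the generating function of $\rho$, and fix $v,z\in(0,1]$. Define $w(j)=0$ for $j\le0$ and
\begin{equation}\label{eq:w}
\sum_{j\ge1}w(j)t^j=\frac{t}{vg(t)-t}=\frac{t}{(1-t)(1-B(t))},\qquad B(t)=\frac{1-vg(t)}{1-t}.
\end{equation}
The series $B$ has nonnegative coefficients and $B(0)<1$. So $w$ is nondecreasing, and \eqref{eq:w} holds for every $t\in(0,1)$ with $vg(t)>t$. Set
\[
\beta=1-vg(z)/z,\qquad H(j)=z^{-j}\Big(1+\beta\sum_{i\le j}z^iw(i)\Big),\quad j\in\Z .
\]
Up to conventions, $w$ and $H$ are the discrete scale functions of Avram and Vidmar \cite{AV}. Identities like the following one are known in risk theory, and we include the short proof.

\begin{lemma}\label{lem:exact}
We have $H(r)\ge1$ and $\E(v^Pz^C)=z\,\big(1-\beta w(r)/H(r)\big)$.
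\end{lemma}

\begin{proof}
Let $\cL f(j)=v\sum_k\rho(k)f(j+1-k)-f(j)$. By \eqref{eq:w}, $\cL w=\mathbf 1_{\{0\}}$. Also $\cL$ maps $j\mapsto z^{-j}$ to $-\beta z^{-j}$. Since $H(j)=z^{-j}+\beta\sum_{l\ge0}z^{-l}w(j-l)$, we get $\cL H(j)=0$ for $j\ge0$. As $H(j)=z^{-j}$ for $j\le0$, this says that
\[
v^n\,z^{Y_0+S_n-Y_n}\,H(r-Y_n)
\]
is a bounded martingale until $Y$ reaches $0$. Stopping it with $Y_0=r$ gives $H(r)\ge H(0)=1$. With $Y_0=1$ it gives $H(r)\,\E(v^Pz^C)=H(r-1)=z(H(r)-\beta w(r))$.
\end{proof}

\subsection{Rescaling}

Let $\psi$ be a nonlinear branching mechanism. For $q\ge0$, its scale function $W_q$ is the continuous strictly increasing function on $\R_+$ such that
\[
\int_0^\infty e^{-\mu x}W_q(x)\,\dd x=\frac1{\psi(\mu)-q},\qquad\mu>\Phi(q);
\]
see \cite[Theorem 8.1]{Kyprianou}. Let $Z_q(c,\la)=e^{\la c}\big(1+(q-\psi(\la))\int_0^ce^{-\la x}W_q(x)\,\dd x\big)$.

\begin{prop}\label{prop:second}
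Assume $\Lev$ with $\psi$ nonlinear, and $r_N/N\to c\in(0,\infty]$. Then $N\P(C>0)$ is bounded, and $\Psi_N$ converges pointwise to
\begin{equation}\label{eq:Psi2}
\Psi(q,\la)=\la+(q-\psi(\la))\frac{W_q(c)}{Z_q(c,\la)}\quad(c<\infty),\qquad\Psi(q,\la)=\Phi(q)\quad(c=\infty).
\end{equation}
\end{prop}

\begin{proof}
If $C>0$, the supermartingale $1+S_{n\wedge\vs}$ exceeds $r$. So $N\P(C>0)\le N/r$, which also settles the case $c=\infty$.

For $c<\infty$, take $v=e^{-q/b}$ and $z=e^{-\la/N}$, so that $b\beta\to q-\psi(\la)$. By \eqref{eq:w}, for $\mu>\Phi(q)$ and large $N$,
\[
\int_0^\infty e^{-\mu x}\,\frac Nb\,w(\lfloor Nx\rfloor)\,\dd x=\frac{N(1-e^{-\mu/N})}{\mu\,b\,(e^{(\psi_N(\mu)-q)/b}-1)}\to\frac1{\psi(\mu)-q}.
\]
The functions $\frac Nbw(\lfloor Nx\rfloor)$ are nondecreasing and $W_q$ is continuous. By the continuity theorem for Laplace transforms, they converge to $W_q$, locally uniformly on $(0,\infty)$. Hence $H(r)\to Z_q(c,\la)$, which is at least $1$, and $N\beta w(r)\to(q-\psi(\la))W_q(c)$. Lemma \ref{lem:exact} gives the result.
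\end{proof}

\section{The L\'evy regime}

\subsection{Result}

\begin{thm}\label{th:levy}
In either model, the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\x_N,\Sigma_N/b_N)$ converges in law in $c_0\times\R_+$, and the limit of $\x_N$ is non-null.
\item[(ii)] Condition $\Lev$ holds with a nonlinear $\psi$, and $r_N/b_N$ (first model) or $r_N/N$ (second model) tends to some $c\in(0,\infty]$.
\end{enumerate}
In this case the function $\Psi$ of \eqref{eq:Psi1} or \eqref{eq:Psi2} equals $dq+\int(1-e^{-qx-\la y})\,\dd\nu$ for a nonzero island measure $\nu$, and $\Cnu$ holds. The forest $\F_N$ converges in law to $\F(\nu)$ for $\dist_\infty$, and also for $\dist_1$ if $d=0$.
\end{thm}

We say that these measures $\nu$ are of \emph{L\'evy type}. The cumulant of the limiting empirical measure is given by \eqref{eq:cumu} with $u=0$.

\subsection{Interpretation}

The condition $d=0$ means that $X$ has unbounded variation. When $d>0$, a mass $dM$ of the population lives on microscopic islands.

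For $\psi(\la)=\la^\alpha$ with $1<\alpha\le2$, we have $d=0$ and
\[
\Pi((x,\infty))=\frac{x^{-1/\alpha}}{\Gamma(1-1/\alpha)},\qquad W_q(x)=\sum_{k\ge1}\frac{q^{k-1}x^{\alpha k-1}}{\Gamma(\alpha k)}.
\]
The number of fertile initial islands in $\F(\nu)$ is then Poisson, with mean $c^{-1/\alpha}/\Gamma(1-1/\alpha)$ in the first model and $(\alpha-1)/c$ in the second.

\begin{remark}\label{rk:corr}
The setting of \cite{Normand} is $b_N=N^2$ and $\psi(\la)=\sigma^2\la^2/2$, so that $\Pi(\dd x)=(2\pi\sigma^2x^3)^{-1/2}\dd x$. With $k=\sqrt{2q}/\sigma$, Formula \eqref{eq:Psi2} becomes
\[
\Psi(q,\la)=\Big(k\coth kc-\frac1c\Big)+\frac1c\bigg(1-\Big(\frac{kc}{\sinh kc}\Big)^2\frac1{\la c+kc\coth kc}\bigg).
\]
The second term agrees with the law of a fertile island found in \cite[Proposition 5.5]{Normand}. The first term describes the islands without colonies. In \cite[Theorem 5.3]{Normand} these are given an intensity proportional to $x^{-3/2}\dd x$, which omits the constraint that their number of residents never exceeds $r$. There are two smaller differences. The left-hand side of the limiting cumulant equations of \cite{Normand} should be $\kappa$ rather than $e^{-\kappa}$, and the intensity of the small islands in the first model has an extra factor $c^{-1/2}$ there.
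\end{remark}

\subsection{Proof}

Assume (ii). By Propositions \ref{prop:first} and \ref{prop:second}, $\Psi_N\to\Psi$ and $K=\sup N\P(C>0)$ is finite. Since $P\le\vs$, $\E C\le1$, and $P=\vs$ on $\{C=0\}$,
\[
\Psi(q,\la)\le\Phi(q)+\la,\qquad|\Psi(q,\la)-\Phi(q)|\le K .
\]
By the first bound, $\Psi$ is continuous at the origin. So it is the exponent of a bivariate subordinator, $\nu_N$ converges away from the origin to its L\'evy measure $\nu$, and $\int y\,\dd\nu\le1$. By the second bound, the drift is $(d,0)$ and $\nu(y>0)\le K$.

By \eqref{eq:fert}, $\nu(x<\eps,\,y>0)\le K\limsup\P(R\le\eps b)$. This tends to $0$ with $\eps$: it is obvious in the first model, and in the second it follows from the convergence of the walk to $X$. Hence $\nu(x=0)=0$, and $\nu$ is an island measure. Both formulas give $\Psi(\psi(\la),\la)=\la$, so $\nu=0$ would force $\psi$ to be linear. Lemma \ref{lem:transfer} now yields (i) and the remaining claims.

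Assume (i). The limit of $\Sigma_N/b$ is non-null, so $\Lev$ holds by Lemma \ref{lem:L}. By Lemma \ref{lem:apriori}(c), $\Pi\ne0$. By Lemma \ref{lem:apriori}(d) and $N/a\to\Phi(1)$, the limit points $c$ of the ratio in (ii) lie in $(0,\infty]$. By the first part and Lemma \ref{lem:ident}, they all give the same $\nu$. It remains to check that $\Psi(0,\cdot)$ determines $c$.

In the first model, it is enough to show that $\Pi$ has unbounded support, for then $\Psi(0,1)$ is strictly decreasing in $c$. Take any $c$ with $\Pi((c,\infty))>0$. Formula \eqref{eq:Psi1} at $(0,\Phi(p))$ reads
\[
\int_{(c,\infty)}(1-e^{-p(x-c)})\,\Pi(\dd x)=\int(1-e^{-y\Phi(p)})\,\dd\nu .
\]
So the restriction of $\Pi$ to $(c,\infty)$ is, after translation, a mixture of infinitely divisible laws with L\'evy measures $y\Pi\neq0$. These laws have unbounded support.

In the second model, \eqref{eq:Psi2} gives, for $\la>0$,
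\[
\frac1{\la-\Psi(0,\la)}=\int_0^\infty e^{-\la y}\,\frac{W_0(c+y)}{W_0(c)}\,\dd y ,
\]
where the ratio is read as $1$ if $c=\infty$. Since $W_0$ is strictly increasing, this distinguishes $c=\infty$ from the finite values. If $c<c'<\infty$ gave the same function, then $W_0(c'+y)=kW_0(c+y)$ for all $y\ge0$, with $k>1$. So $W_0$ would grow exponentially, whereas its Laplace transform is finite on $(0,\infty)$. \qed

\section{Arbitrary reproduction laws}

\subsection{Result}

Call an island measure \emph{degenerate} if, for some $\ell\in(0,\infty)$, it is carried by the union of $(0,\ell]\times\{0\}$ and $\{\ell\}\times(0,\infty)$, or if it is carried by $\{y=0\}$ (the case $\ell=\infty$).

\begin{thm}\label{th:all}
In either model, and for arbitrary $\rho_N$, $r_N$ and $b_N$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\x_N$ converges in law to a non-null limit.
\item[(ii)] $\F_N$ converges in law for $\dist_\infty$ to a non-null limit.
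\item[(iii)] $\Cnu$ holds for a nonzero island measure $\nu$.
\end{enumerate}
The limit is then $\F(\nu)$. The measures $\nu$ which occur are exactly those of L\'evy type for the model considered and the nonzero degenerate ones.
\end{thm}

\subsection{The degenerate regime}

We first treat the case where the total population is much larger than the largest island.

\begin{prop}\label{prop:dust}
Suppose that $N/a_N\to\infty$, that $N\P(\vs>xb)$ is bounded for each $x>0$, and that $r_N/s_N\to\ell\in(0,\infty]$. Then, for all $\eps,x>0$,
\begin{enumerate}
\item[(a)] $\limsup N\P(C>0)\le\limsup N\P(P>xb)$ if $x<\ell$;
\item[(b)] $N\P(C>\eps N,\ \vs\le xb)\to0$;
\item[(c)] $N\P(|P-\vs\wedge\ell b|>\eps b)\to0$ if $\ell<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\vs/b\to0$ in probability, $a$ and $b$ tend to infinity. We have $a\E(1-e^{-\vs/b})\to1$, while $a\P(\vs>xb)\to0$ for all $x>0$. As $(1-e^{-qx})/(1-e^{-x})\to q$ when $x\to0$, it follows that $a\theta(q/b)\to q$, and so $b\varphi(\la/a)\to\la$. Hence $S_{\lfloor bt\rfloor}/a\to-t$, locally uniformly in probability. In particular, $R/b\to\ell$ in probability in both models, and (a) follows from \eqref{eq:fert}. By Lemma \ref{lem:walk} and Markov's inequality, the quantity in (b) is at most $N\P(C>0)\,e^{x-\eps N/a}$, which tends to $0$.

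Claim (c) is obvious in the first model. In the second, fix $\eta\in(0,\ell)$ and let $k=\lfloor\eta a\rfloor$, so that $k<r$ for large $N$ and $T_k/b\to\eta$ in probability. Let $\tau$ be the exit time of $1+S$ from $\{1,\dots,k\}$. The Markov property gives
\begin{align*}
\P(\tau>3\eta b)&\le\P(\vs>\eta b)\,\P(T_k>2\eta b)=o(1/N),\\
\P(\tau<\vs)&\le\P(\vs>\eta b/2)\,/\,\P(T_k>\eta b/2)=O(1/N).
\end{align*}
No migration occurs before time $\tau$. If $\tau=\vs$, then $P=\vs=\tau$. If $\tau<\vs$, the proof of Lemma \ref{lem:walk} and the bound $D_r\le T_r$ show that $P=\vs\wedge(\tau+D')$, where $D'$ is the time $D_r$ of the walk shifted at $\tau$. Thus
\[
|P-\vs\wedge\ell b|\le\tau+|D'-\ell b|\,\mathbf 1_{\{\tau<\vs\}} .
\]
Since $D'$ is independent of $\{\tau<\vs\}$ and $D'/b\to\ell$, the right-hand side exceeds $4\eta b$ with probability $o(1/N)$.
\end{proof}

\subsection{Proof}

By Lemma \ref{lem:transfer}, (iii) implies (ii), which implies (i). Assume (i). We show that every subsequence has a further subsequence along which $\Cnu$ holds, with $\nu$ of L\'evy type or degenerate. By Lemmas \ref{lem:transfer} and \ref{lem:ident}, $\nu$ is then nonzero and does not depend on the subsequence, which gives (iii).

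By Lemma \ref{lem:apriori}(c), $N/a\ge N\E(1-e^{-\vs/b})$ is bounded away from $0$. So we may assume that $N/a$ converges in $(0,\infty]$ and, by Lemma \ref{lem:apriori}(d), that $r_N/s_N\to\ell\in(0,\infty]$. If $N/a$ has a finite limit, then $\Lev$ holds along a subsequence, with $\Pi\ne0$, and Theorem \ref{th:levy} applies.

Suppose that $N/a\to\infty$. By Lemma \ref{lem:apriori}(a) and (b), and since $\int y\,\dd\nu_N\le1$, the $\nu_N$ are bounded and tight outside each neighbourhood of the origin. Along a subsequence they converge to a measure $\nu$ on $\R_+^2\setminus\{0\}$ with $\nu(y>0)<\infty$ and $\int y\,\dd\nu\le1$. If $\ell<\infty$, Proposition \ref{prop:dust}(c) gives $\nu(x>\ell)=0$, and together with (b) it gives $\nu(y>0,\,x\ne\ell)=0$. If $\ell=\infty$, Proposition \ref{prop:dust}(a) and Lemma \ref{lem:apriori}(b) give $\nu(y>0)=0$. In both cases $\nu$ is a degenerate island measure.

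It remains to see that all these measures occur. Given $\psi$, take $b_N=N\psi'(N)$. Differentiating shows that $g(t)=t+\psi(N(1-t))/b_N$ is the generating function of a law with mean at most $1$, and $\psi_N\to\psi$. This standard choice produces all the measures of L\'evy type.

Now let $\nu=\mu\otimes\delta_0+\delta_\ell\otimes\pi$ be degenerate, with $\pi=0$ if $\ell=\infty$. Suppose first that $\mu$ and $\pi$ have compact support in $(0,\infty)$ and that $\int y\,\pi(\dd y)<1$. Take $b=\sqrt N$ and $r=\lfloor\ell\sqrt N\rfloor$, or $r=N$ if $\ell=\infty$. Let $\xi$ be $\lfloor x\sqrt N\rfloor$ with probability $\mu(\dd x)/N$, be $\lfloor yN\rfloor$ with probability $\pi(\dd y)/N$, and be $0$ otherwise. Then $\E\xi<1$ for large $N$. Given that the founder of an island has $\xi>0$ children, those who stay are all childless with probability $1-O(N^{-1/2})$. In that case $P=\xi\wedge r+O(1)$ and $C=(\xi-r)^++O(1)$, with $C=0$ if $\xi<r$. So $\Cnu$ holds, and $\limsup N\P(C>0)\le\nu(x>\ell/2)$. The general case follows by approximating $\mu$ and $\pi$ from below and using a diagonal argument. \qed

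\section{A fixed reproduction law}\label{sec:fixed}

\subsection{Result}

In this section $\rho$ has mean $1$ and does not depend on $N$, and $N$ runs over all the integers. Let $G(x)=\P(\vs>x)$. We write $\RV_\gamma$ for the class of regularly varying functions of index $\gamma$. Recall that $\rho$ is attracted to a stable law of index $\alpha$ if and only if $\E(\xi^2;\xi\le x)$ is in $\RV_{2-\alpha}$ at infinity \cite[Section XVII.5]{Feller}.

\begin{thm}\label{th:fixed}
In either model, and for arbitrary $r_N$ and $b_N$, the sequence $\x_N$ converges in law to a non-null limit if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] $\rho$ is attracted to a stable law of index $\alpha\in[1,2]$;
\item[(b)] $NG(b_N)\to A\in(0,\infty)$;
\item[(c)] $r_N/s_N\to\ell\in(0,\infty]$.
\end{enumerate}
If $\alpha>1$, Theorem \ref{th:levy} applies with $\Phi(q)=A\Gamma(1-1/\alpha)q^{1/\alpha}$, and with $c=\ell$ in the first model and $c=\ell/\Phi(1)$ in the second. In particular $\F_N$ converges for $\dist_1$.

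If $\alpha=1$, then in both models the limiting forest has only initial islands. Their weights are $\ell\wedge(A/e_i)$, where $e_1<e_2<\cdots$ are the points of a Poisson process of rate $1$.
\end{thm}

\subsection{A Tauberian lemma}

The following equivalence is classical for $\alpha>1$. For the behaviour of $\vs$ when $\alpha=1$, and the single large jump behind it, see Kortchemski and Richier \cite{KR}. We give a proof which covers all cases in both directions. The lemma also shows that, under (a), sequences satisfying (b) and (c) exist.

\begin{lemma}\label{lem:tauber}
For $\alpha\in[1,2]$, $\rho$ is attracted to a stable law of index $\alpha$ if and only if $G\in\RV_{-1/\alpha}$.
\end{lemma}

\begin{proof}
The number $\varphi''(\la)$ is the variance of $\xi$ under the law tilted by $e^{-\la\xi}$. By Karamata's Tauberian theorem \cite[Section XIII.5]{Feller}, the first property is thus equivalent to $\varphi''\in\RV_{\alpha-2}$ at $0$.

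The second is equivalent to $\E(\vs^2;\vs\le x)\in\RV_{2-1/\alpha}$ \cite[Section VIII.9]{Feller}, hence to $J\in\RV_{1/\alpha-2}$ at $0$, where $J(q)=\E(\vs^2e^{-q\vs})$. Since $\E\vs=\infty$, we have $J(0+)=\infty$. By the Cauchy-Schwarz inequality, $(\E\,\vs e^{-q\vs})^2\le2k^2+2G(k)J(q)$ for every $k$, so this square is $o(J(q))$. Therefore, as $q\to0$,
\begin{equation}\label{eq:second}
J(q)\sim-\theta''(q)=\varphi''(\theta(q))\,\theta'(q)^3,\qquad\theta'(q)=1/\varphi'(\theta(q)).
\end{equation}

If $\varphi''\in\RV_{\alpha-2}$, integrating from $0$ gives $\varphi'\in\RV_{\alpha-1}$ and $\varphi\in\RV_\alpha$. Then $\theta\in\RV_{1/\alpha}$, and \eqref{eq:second} gives $J\in\RV_{1/\alpha-2}$. Conversely, let $-\theta''\in\RV_{1/\alpha-2}$. Since $\theta'(0+)=\infty$, integrating gives $\theta'\in\RV_{1/\alpha-1}$ and $\theta\in\RV_{1/\alpha}$. Then $\varphi\in\RV_\alpha$, and \eqref{eq:second} at $q=\varphi(\la)$ gives $\varphi''\in\RV_{\alpha-2}$.
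\end{proof}

\subsection{Proof}

\paragraph{Sufficiency.} By Lemma \ref{lem:tauber}, $NG(xb)\to Ax^{-1/\alpha}$. If $\alpha>1$, then $\theta(q)\sim\Gamma(1-1/\alpha)G(1/q)$. So $\Phi_N\to\Phi$ and $N/a\to\Phi(1)$, and Theorem \ref{th:levy} applies.

If $\alpha=1$, then $N/a\ge\int_0^\infty e^{-x}NG(xb)\,\dd x\to\infty$ by Fatou's lemma, and Proposition \ref{prop:dust} applies. It shows that $N\P(C>0)$ is bounded, and tends to $0$ if $\ell=\infty$. It also shows that $\limsup N\P(C>\eps N)\le A/x$ for every $x$, so this limit is $0$. With part (c) of the proposition, we get $\Cnu$, where $\nu$ is the image of $Ax^{-2}\dd x$ under $x\mapsto(x\wedge\ell,0)$. Lemma \ref{lem:transfer} gives the stated limit.

\paragraph{Necessity.} Suppose that $\x_N$ converges to a non-null limit. Since $r_N$ is arbitrary, the systems for different $N$ cannot be compared directly. Instead, we recover $G$ from the small islands, which are hardly affected by migrations. Let $L(x)$ be the number of coordinates of the limit above $x$. Outside a countable set of values of $x$, which we avoid from now on, $L_N(x)\to L(x)$ in law.

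\smallskip
1. By Lemma \ref{lem:apriori}, $K=\sup N\P(C>0)$ is finite. Let $p=e^{-K}/5$, and let $Q(x)$ be the least integer $k\ge0$ with $\P(L(x)\le k)\ge2p$. We claim that
\begin{equation}\label{eq:Q}
\limsup_N|NG(xb_N)-Q(x)|\le K'\big(1+\sqrt{Q(x)}\big),
\end{equation}
where $K'$ does not depend on $x$.

Let $L'_N$ be the number of initial islands with population above $xb$. It is binomial with mean $\mu=N\P(P>xb)$. By Chebyshev's inequality, $|L_N'-\mu|\le\sqrt{\mu/p}$ with probability at least $1-p$. We have $L_N(x)\ge L_N'$, with equality if no initial island has colonies. For large $N$ this last event has probability at least $4p$, while
\[
\P(L_N(x)\le Q(x))>p,\qquad\P(L_N(x)\le Q(x)-1)<3p .
\]
The first inequality forces $Q(x)\ge\mu-\sqrt{\mu/p}$, and the second forces $Q(x)-1<\mu+\sqrt{\mu/p}$. Since $0\le NG(xb)-\mu\le K$, we get \eqref{eq:Q}.

\smallskip
2. The function $Q$ is nonincreasing, and we claim that $Q(0+)=\infty$. Otherwise there is $K''$ such that, for each $x$, $NG(xb_N)<K''$ for large $N$. By Lemma \ref{lem:apriori}(c), $NG(x_0b_N)\ge p_0>0$ for large $N$. Fix $\la>1$ and $x<x_0/\la$. For large $y$, take $N=\lceil K''/G(y)\rceil$. Then $G(xb_N)<G(y)$, so $xb_N>y$ and $G(\la y)\ge G(x_0b_N)\ge p_0/N$. Hence
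\[
\liminf_{y\to\infty}G(\la y)/G(y)\ge p_0/K''\qquad\text{for every }\la>1 .
\]
On the other hand, $e^{\varphi(t)}-1\ge\rho(0)t^2/2$, so $(1-e^{-1})G(y)\le\theta(1/y)=O(y^{-1/2})$. If $\la^{-1/2}<p_0/K''$, these two bounds contradict each other along the powers of $\la$.

\smallskip
3. Fix $\la>1$ and $\eps\in(0,1)$. By the first two steps, we can choose $x$ so small that, for $x'\in\{x,\la x\}$ and large $N$,
\begin{equation}\label{eq:sandwich}
(1-\eps)Q(x')<NG(x'b_N)<(1+\eps)Q(x').
\end{equation}
For large $y$, the choice $N=\lfloor(1-\eps)Q(x)/G(y)\rfloor$ gives $xb_N<y$, so that $G(\la y)<(1+\eps)Q(\la x)/N$. The choice $N=\lceil(1+\eps)Q(x)/G(y)\rceil$ gives $xb_N>y$, so that $G(\la y)>(1-\eps)Q(\la x)/N$. Therefore
\[
\frac{1-\eps}{1+\eps}\,\frac{Q(\la x)}{Q(x)}\le\liminf_{y\to\infty}\frac{G(\la y)}{G(y)}\le\limsup_{y\to\infty}\frac{G(\la y)}{G(y)}\le\frac{1+\eps}{1-\eps}\,\frac{Q(\la x)}{Q(x)} .
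\]
As $\eps$ is arbitrary, $G(\la y)/G(y)$ has a positive limit for every $\la>1$. So $G\in\RV_{-\gamma}$ for some $\gamma$. We have $\gamma\ge1/2$ because $G(y)=O(y^{-1/2})$, and $\gamma\le1$ because $\E\vs=\infty$. Lemma \ref{lem:tauber} gives (a). Since $NG(b_N)\sim x^\gamma NG(xb_N)$, letting $\eps\to0$ in \eqref{eq:sandwich} gives (b).

\smallskip
4. By Lemma \ref{lem:apriori}(d), the limit points $\ell$ of $r_N/s_N$ lie in $(0,\infty]$. The proof of sufficiency is valid along subsequences, so by Lemma \ref{lem:ident} they all give the same $\nu$. This measure determines $\ell$. For $\alpha=1$ this is clear, and for $\alpha>1$ it was shown in the proof of Theorem \ref{th:levy}. Hence (c) holds. \qed

\subsection{The vague topology is not enough}

The necessity of (a) fails if we only ask for vague convergence of the empirical measure. Let $u_k=k!$ and $A_k=u_k^{1/2}k^{-2}$, and set
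\[
\rho(j)=\eta A_kj^{-5/2},\qquad u_k\le j<u_{k+1},\quad k\ge2 .
\]
The $k$-th block contributes $(2\eta+o(1))k^{-2}$ to the mean. So for small $\eta>0$ we can choose $\rho(0)$ and $\rho(1)$ to obtain a critical law.

As $x$ runs over $[u_kk^{0.1},u_kk^{0.9}]$, the number $x^{3/2}/(kA_k)$ runs over $[u_kk^{1.15},u_kk^{2.35}]$. For large $k$, consecutive intervals of the latter form overlap. So each large $N$ can be written as $x^{3/2}/(kA_k)$ for such a pair $(k,x)$. For fixed $t>0$, as $N\to\infty$,
\[
\varphi'(t/x)\sim\E\big(\xi(1-e^{-t\xi/x})\big)\sim2\eta/k,\qquad\varphi''(t/x)\sim\E\big(\xi^2e^{-t\xi/x}\big)\sim\eta A_k\sqrt{\pi x/t}.
\]
Indeed, the first expectation is dominated by the blocks after the $k$-th, and the second by the $k$-th block, because $\E(\xi^2;\xi<u_k)=O(u_kk^{-5/2})$ and $u_{k+1}/x\ge k^{0.1}$.

Take $b_N=xk/(2\eta)$. Then $\theta(q/b)\sim q/x$, and \eqref{eq:second} gives $Nb^{-2}J(q/b)\to\frac12\sqrt{\pi/q}$. Thus $N\P(\vs/b\in\dd y)\to\frac12y^{-5/2}\dd y$ vaguely on $(0,\infty)$. If $r_N$ grows so fast that $N\P(C>0)\to0$, the empirical measure converges vaguely to a Poisson measure with this intensity. Yet (a) fails, since by Lemma \ref{lem:tauber} it would make the intensity a multiple of $y^{-1-1/\alpha}\dd y$.

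\section{Scarce resources}

Under $\Lev$, Theorem \ref{th:levy} covers $c\in(0,\infty]$. We finish with $c=0$. Let $m_N=\E P$ and $k_N=b_N/m_N$.

\begin{thm}\label{th:scarce}
In either model, assume $\Lev$ and $r_N/s_N\to0$. Then $k_N\to\infty$, and $\x_N\to0$ in probability. For any sets $E_N\subset\N$ such that $k_N\P(P\in E_N)\to\infty$,
\[
\frac{\#\{i\le M_N:\ P_i\in E_N\}}{k_N\,\P(P\in E_N)}-\frac{\Sigma_N}{b_N}\to0\quad\text{in probability}.
\]
If $d=0$, then $k_N/N\to\infty$, and the number of islands at generation $\lfloor tk_N/N\rfloor$, divided by $N$, converges in law in the Skorokhod space to the continuous state branching process with mechanism $\psi$ started from $1$.
\end{thm}

\begin{proof}
By \eqref{eq:sub}, $\E R\le n/\P(R\le n)$ for every $n\in\N$. With \eqref{eq:Rsmall} this gives $\E R=o(b)$, so $k_N\to\infty$. Summing the first inequality of \eqref{eq:sub} over $n,t\in\Z_+$ gives $\E P^2\le2m_N\E R=o(bm_N)$. By Chebyshev's inequality and monotonicity,
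\[
\frac1b\sum_{i\le tk_N}P_i\to t,\qquad\frac{\#\{i\le tk_N:\ P_i\in E_N\}}{k_N\P(P\in E_N)}\to t,
\]
locally uniformly in probability. Since $\Sigma_N/b$ is tight, the first convergence shows that $M_N/k_N-\Sigma_N/b\to0$ and $\x_N\to0$. The second then gives the law of large numbers.

Next, $m_N\le\E(\vs\wedge\eps b)+\E P^2/(\eps b)$, and the last term is $o(m_N)$. By \eqref{eq:Pi}, $\limsup Nm_N/b\le d+\int(x\wedge\eps)\Pi(\dd x)$ for every $\eps>0$. So $k_N/N\to\infty$ if $d=0$.

Finally, by restarting the walk at successive stopping times, we may realize the pairs $(P_i,C_i)$ so that $\sum_{i\le k}(C_i-1)=S_{P_1+\dots+P_k}$. Hence $N^{-1}\sum_{i\le tk_N}(C_i-1)$ converges in law to $X$. When $k_N/N\to\infty$, Grimvall's theorem (\cite{Grimvall}, or \cite[Theorem 2.1.1]{DLG}) states that this convergence is equivalent to the claimed convergence of the Galton-Watson process with reproduction variable $C$ and $N$ ancestors.
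\end{proof}

\end{document}
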